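\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A binary tree of modular Nahm sums]{Identities for a binary tree of Nahm sums extending Zagier's rank two examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every binary word $w$ of length $r$ we attach a positive definite $r\times r$ matrix and $r+1$ vectors. We evaluate the corresponding Nahm sums and their duals in terms of theta series, and so prove that they are all modular. Each word also gives a two-parameter family of modular Nahm sums of rank $r+2$. In rank two the construction produces nine of the eleven matrices in Zagier's list, and in rank $r$ it produces exponentially many. When $w\neq 0\cdots0$ and a modulus $N(w)$ is prime, an $N$-adic argument shows that no other vector with denominators prime to $N(w)$ is modular. The condition on denominators can be dropped if $N(w)$ satisfies Vandiver's conjecture, and it can be dropped unconditionally for almost all words of prime modulus.
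\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The model for the identities in this paper is the Rogers--Ramanujan pair
\begin{align}\label{RR}
\sum_{n=0}^\infty \frac{q^{n^2+an}}{(q)_n}=\frac{1}{(q)_\infty}\sum_{j\in\Z}(-1)^jq^{j(5j+2a+1)/2},\qquad a=0,1.
\end{align}
We write $q^a=e^{2\pi \mathrm{i}a\tau}$ with $\operatorname{Im}\tau>0$, and
$$(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (q)_n:=(q;q)_n,\qquad (q)_x:=(q)_{x_1}\cdots(q)_{x_r}$$
for a vector $x$. We put $1/(q)_n=0$ when $n$ is negative or not an integer.

The right side of \eqref{RR} is a modular function up to a power of $q$. Nahm asked for which rational $A$, $B$, $C$, with $A$ a positive definite symmetric $r\times r$ matrix, the same is true of
$$f_{A,B,C}(q):=\sum_{x\in\Z_{\geq0}^r}\frac{q^{\frac12x^\T Ax+x^\T B+C}}{(q)_x}.$$
We call $(A,B)$ \emph{modular} if $f_{A,B,C}$ is a modular function for some $C\in\Q$. Its \emph{dual} is $(A^{-1},A^{-1}B)$. Zagier \cite{Zagier} solved the problem for $r=1$, listed eleven sets of candidates for $r=2$ and twelve for $r=3$, and suggested that duality preserves modularity.

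Wang \cite{Wang2} gave explicit identities for the rank two list, including the first proofs for Examples 7, 8 and 9. Together with \cite{Zagier,VZ,CF} this established ten of the examples, and Cao, Rosengren and Wang \cite{CRW} settled the last one. Hakimoglu-Brown \cite{HB2} has since classified all modular Nahm sums of rank two. In rank three, Zagier's list was verified by Wang \cite{Wang3} and its duals by Shi and Wang \cite{SW}. Further examples, counterexamples to the duality and a finiteness theorem appear in \cite{CW,SW,HB3}. These works mostly evaluate the sums one matrix at a time. The best known families of unbounded rank come from Dynkin diagrams, and we refer to \cite{SunWang} for an account of them.

We show that eight of Zagier's rank two matrices form one row of a binary tree in which every matrix gives modular Nahm sums. Let $w=w_1\cdots w_r$ be a word in the letters $0$ and $1$. For $n=(n_0,\dots,n_r)$ and $0\le s\le r+1$ we put
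\begin{gather}
t_j:=n_{j-1}-(1-w_j)n_j\quad(1\le j\le r),\qquad t_{r+1}:=n_r,\label{t-defn}\\
E_{w,s}(n):=\tfrac14(t_1^2+\cdots+t_{r+1}^2)+\tfrac12(t_1+\cdots+t_s).\label{E-defn}
\end{gather}
Given $n_0$ and $x=(x_1,\dots,x_r)$, we define $n$ by
\begin{align}\label{n-defn}
n_j:=\begin{cases}x_j&\text{if }w_j=0,\\ n_{j-1}+2x_j&\text{if }w_j=1.\end{cases}
\end{align}
Taking $n_0=0$, we define a matrix $A_w$ and vectors $B_{w,s}$ by
\begin{align}\label{A-defn}
E_{w,s}(n)=\tfrac12x^\T A_wx+x^\T B_{w,s}\qquad(1\le s\le r+1).
\end{align}
The forms $t_2,\dots,t_{r+1}$ are linearly independent in $x$. Hence $A_w$ is positive definite and the $r+1$ vectors $B_{w,s}$ are affinely independent. Finally, we start from $(p_0,p_0')=(1,2)$ and put
\begin{align}\label{p-defn}
(p_j,p_j'):=\begin{cases}(p_{j-1},\,p_{j-1}+p_{j-1}')&\text{if }w_j=0,\\ (p_{j-1}+p_{j-1}',\,p_{j-1}')&\text{if }w_j=1.\end{cases}
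\end{align}
We call $N(w):=p_r+p_r'$ the \emph{modulus} of $w$. For $r=1$ the matrices $A_w^{\pm1}$ are $1$, $2$ and $1/2$, which are all the matrices in Zagier's rank one theorem. Table \ref{tab} shows the case $r=2$, with the numbering of \cite{Wang2} and up to the order of the two indices.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|cccc}\hline
$w$&$A_w$&$N(w)$&Example with $A_w$&Example with $A_w^{-1}$\\ \hline
$00$&$\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)$&$5$&11&10\\
$01$&$\left(\begin{smallmatrix}3/2&1\\1&2\end{smallmatrix}\right)$&$7$&8&9\\
$10$&$\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$&$8$&3&2\\
$11$&$\left(\begin{smallmatrix}4&2\\2&2\end{smallmatrix}\right)$&$7$&6&7\\ \hline
\end{tabular}
\\[2mm]
\caption{Words of length two and Zagier's examples}\label{tab}
\end{table}

Our results are the following.
\begin{enumerate}
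\item For every word $w$ and every $s$, both $(A_w,B_{w,s})$ and its dual are modular, and both sums have closed forms (Theorems \ref{thm-main} and \ref{thm-dual}).
\item Every word gives a two-parameter modular family of rank $r+2$, and these families are closed under duality (Theorem \ref{thm-family}). The empty word gives Example 1.
\item If $N(w)$ is prime and $w\ne0\cdots0$, there are no further modular vectors for $A_w$ or $A_w^{-1}$, subject to an arithmetic condition (Theorem \ref{thm-complete}). The condition holds whenever $N(w)<2^{31}$, and for almost all words of prime modulus (Corollary \ref{cor-almost}). Vandiver's conjecture implies that it always holds.
\end{enumerate}

The proof of (1) and (2) applies the Bailey lemma at each letter $1$. At each letter $0$ it applies the Gaussian formula for $q$-Hermite polynomials that underlies the work of Cherednik and Feigin \cite{CF}. Both tools are known. The point is that they act on the same pairs of sequences, and that composing them in any order produces a Nahm sum. Binary trees of $q$-series identities go back to Burge \cite{Burge}. Continued fractions, which \eqref{p-defn} encodes, also index Tateo's $Y$-systems \cite{Tateo}, and Mizuno \cite{Mizuno} has related rank two periodic $Y$-systems to Zagier's list. We do not use $Y$-systems here.

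Section \ref{sec-pre} contains the two transformations and the facts on modular functions that we need. The identities are proved in Section \ref{sec-id}, and the completeness of the vectors in Section \ref{sec-complete}.

\section{Preliminaries}\label{sec-pre}

\subsection{Auxiliary identities}
For integers $n\ge0$ and $i$ we write
$$\qb ni:=\frac{(q)_n}{(q)_{(n+i)/2}(q)_{(n-i)/2}},\qquad \qb{-1}{i}:=0.$$
This $q$-binomial coefficient is even in $i$, and it satisfies
\begin{align}
\qb{n+1}i+(1-q^n)\qb{n-1}i&=\qb n{i-1}+\qb n{i+1},\label{rec1}\\
\qb{n+1}i-(1-q^n)\qb{n-1}i&=q^{(n+1-i)/2}\qb n{i-1}+q^{(n+1+i)/2}\qb n{i+1},\label{rec2}\\
\qb n{i-1}-\qb n{i+1}&=q^{(n+1-i)/2}\qb n{i-1}-q^{(n+1+i)/2}\qb n{i+1}.\label{rec3}
\end{align}
Indeed, let $a=(n+1+i)/2$ and $b=(n+1-i)/2$. Then $\qb{n+1}i$, $(1-q^n)\qb{n-1}i$, $\qb n{i-1}$ and $\qb n{i+1}$ are the multiples of $(q)_n/((q)_a(q)_b)$ by $1-q^{a+b}$, $(1-q^a)(1-q^b)$, $1-q^a$ and $1-q^b$. We also use a limiting case of the $q$-Chu--Vandermonde sum and the Durfee rectangle identity: for $i,b\geq0$,
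\begin{align}\label{Durfee}
\sum_{k=0}^b\frac{q^{k(k+i)}}{(q)_k(q)_{k+i}(q)_{b-k}}=\frac1{(q)_b(q)_{b+i}},\qquad
\sum_{k=0}^\infty\frac{q^{k(k+i)}}{(q)_k(q)_{k+i}}=\frac1{(q)_\infty}.
\end{align}

We call $(\alpha,\beta)$ a \emph{pair} if $\alpha(i)$, $i\in\Z$, grows at most exponentially and
$$\beta(n)=\frac1{(q)_n}\sum_{i\in\Z}\alpha(i)\qb ni\qquad(n\ge0).$$
This combines Bailey pairs relative to $1$ and to $q$. Note that $\beta(0)=\alpha(0)$. The growth condition makes all the sums below absolutely convergent. We call $\alpha$ \emph{balanced} if $q^{i/2}\alpha(i)$ changes sign under $i\mapsto-i-2$, that is, if $\alpha(-i-2)=-q^{i+1}\alpha(i)$. The next lemma plays the role of the Bailey lattice \cite{AAB}.

\begin{lemma}\label{lem-balanced}
Let $\alpha$ be balanced. Then $(\alpha,\beta)$ is a pair if and only if $(q^{i/2}\alpha(i),q^{n/2}\beta(n))$ is a pair.
\end{lemma}
\begin{proof}
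Multiply \eqref{rec3} by the odd function $q^{(i-1)/2}\alpha(i-1)$ and sum over $i$. By the substitution $i\mapsto-i$, the two terms on each side contribute equally. Hence
$\sum_iq^{i/2}\alpha(i)\qb ni=q^{n/2}\sum_i\alpha(i)\qb ni$.
\end{proof}

\begin{lemma}\label{lem-steps}
If $(\alpha,\beta)$ is a pair, then so are $(\alpha^{(0)},\beta^{(0)})$ and $(\alpha^{(1)},\beta^{(1)})$, where
\begin{align}
\alpha^{(0)}(i)&=\frac1{(q)_\infty}\sum_{j\in\Z}q^{(j-i)^2/4}\alpha(j),&
\beta^{(0)}(n)&=\frac1{(q)_n}\sum_{m\ge0}q^{(m-n)^2/4}\beta(m),\label{step0}\\
\alpha^{(1)}(i)&=q^{i^2/4}\alpha(i),&
\beta^{(1)}(n)&=\sum_{m\ge0}\frac{q^{m^2/4}\beta(m)}{(q)_{(n-m)/2}}.\label{step1}
\end{align}
\end{lemma}
\begin{proof}
The statement for \eqref{step1} is the Bailey lemma \cite{Andrews84}. It follows from the first identity in \eqref{Durfee} with $m=|i|+2k$ and $n=|i|+2b$.

For \eqref{step0}, let $H_n(z)=\sum_i\qb niz^i$ and $G_n(z)=\sum_{m\ge0}q^{(m-n)^2/4}H_m(z)/(q)_m$. By \eqref{rec1} we have $(z+z^{-1})H_n=H_{n+1}+(1-q^n)H_{n-1}$. Therefore
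\begin{align*}
(z+z^{-1})G_n&=\sum_{m\geq 0}\frac{H_m}{(q)_m}\Big((1-q^m)q^{(m-1-n)^2/4}+q^{(m+1-n)^2/4}\Big)\\
&=G_{n+1}+(1-q^n)G_{n-1},
\end{align*}
because $m+(m-1-n)^2/4=n+(m+1-n)^2/4$. It follows that $G_n=G_0H_n$ for $n\ge0$. The second identity in \eqref{Durfee} gives $G_0=\sum_jq^{j^2/4}z^j/(q)_\infty$. Taking the coefficient of $z^j$, we get
$$\sum_{m\ge0}\frac{q^{(m-n)^2/4}}{(q)_m}\qb mj=\frac1{(q)_\infty}\sum_iq^{(j-i)^2/4}\qb ni.$$
Now multiply by $\alpha(j)/(q)_n$ and sum over $j$.
\end{proof}

\subsection{Basic facts about modular functions}
A modular function means one for a congruence subgroup. For Nahm sums, arbitrary subgroups of finite index give nothing more \cite{CDT}. The classical modularity of theta series and of $\eta(\tau)=q^{1/24}(q)_\infty$ gives the following.

\begin{lemma}\label{lem-theta}
Let $P$ be a rational quadratic polynomial on a lattice $L$ of rank $g$, with positive definite quadratic part and real minimum $\mu$. Let $\chi:L\to\mathbb{C}$ be periodic. Then $q^{-\mu-g/24}(q)_\infty^{-g}\sum_{i\in L}\chi(i)q^{P(i)}$ is a modular function.
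\end{lemma}

The rest of this subsection is needed only in Section \ref{sec-complete}. Put $q=e^{-\eps}$ and let $\eps\to0^+$. The expansion at the cusp $0$ shows that a nonzero modular function has the form
\begin{align}\label{cusp}
b\,e^{a/\eps}\big(1+O(e^{-\delta/\eps})\big),\qquad b\neq0,\quad\delta>0.
\end{align}
If its Fourier coefficients at infinity are rational, then $b$ lies in the maximal abelian extension $\Q^{\mathrm{ab}}$ of $\Q$ \cite[Chapter 6]{Shimura}.

Write $z^B=\prod_jz_j^{B_j}$, and let $e_j$ be the unit vectors. By \cite[Lemma 2.1 and Theorem 2.3]{VZ}, the Nahm equations $1-z_j=z^{Ae_j}$ have a unique solution $z\in(0,1)^r$, and there is an asymptotic expansion
\begin{align}\label{asymp}
f_{A,B,0}(q)\sim\kappa e^{V/\eps}\,\Psi_B,\qquad \Psi_B=z^B\Phi_B,\qquad\Phi_B=\sum_{m\ge0}\phi_m(B)\eps^m.
\end{align}
Here $\kappa>0$ and $V$ depend only on $A$, the $\phi_m$ are polynomials over $\Q(z)$, and $\phi_0=1$. Inserting $1-q^{x_j}$ into the sum gives
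\begin{align}\label{contig}
\Psi_B-\Psi_{B+e_j}=q^{A_{jj}/2+B_j}\Psi_{B+Ae_j}.
\end{align}
The next proof uses the symmetry $\eps\mapsto-\eps$ that lies behind Zagier's duality.

\begin{lemma}\label{lem-necessary}
Suppose that $(A,0)$ and $(A^{-1},0)$ are modular. If $(A,B)$ or its dual is modular, then $z^B\in\Q^{\mathrm{ab}}$ and $\Phi_B$ is a rational power of $q$.
\end{lemma}
\begin{proof}
If $(A,B)$ is modular, compare \eqref{cusp} with \eqref{asymp} for the vectors $B$ and $0$.

Now let the dual be modular, and let $\Psi^*$ be the series \eqref{asymp} for $A^{-1}$. The solution attached to $A^{-1}$ is $1-z$, and $(1-z)^{A^{-1}B}=z^B$. So again $z^B\in\Q^{\mathrm{ab}}$. For $b\in\Q^r$ put
$$\Gamma_b:=q^{-b^\T A^{-1}b/2}\,\Psi^*_{A^{-1}b}(-\eps).$$
The relations \eqref{contig} for $A^{-1}$ say precisely that $\Gamma_b$ satisfies \eqref{contig} for $A$. Hence so does $\Gamma_0\Psi_b-\Psi_0\Gamma_b$. If this is not identically zero, its first nonzero coefficient is $z^b\phi(b)$, where $\phi$ is a polynomial with $\phi(0)=0$ and
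$$\phi(b)=z_j\phi(b+e_j)+(1-z_j)\phi(b+Ae_j)\qquad(1\le j\le r).$$
The top homogeneous part of $\phi$ then has zero derivative in each direction $z_je_j+(1-z_j)Ae_j$. These directions form a basis, since $A+\operatorname{diag}(z_j/(1-z_j))$ is positive definite. Thus $\phi$ is constant, hence zero, a contradiction. So $\Psi_B=\Psi_0\Gamma_B/\Gamma_0$, and each factor on the right is a constant times a rational power of $q$.
\end{proof}

\section{Explicit identities in arbitrary rank}\label{sec-id}

For a word $w$ of length $r\ge0$, let $g(w)$ be one more than the number of zeros in $w$. It is the rank of the lattice
$$L_w:=\{i=(i_0,\dots,i_r)\in\Z^{r+1}: i_j=i_{j-1}\text{ whenever }w_j=1\}.$$
All our identities are instances of the following one.

\begin{prop}\label{prop-master}
Let $(\alpha,\beta)$ be a pair, and let $n$ be given by \eqref{n-defn}. Then
\begin{align}\label{master}
\sum_{n_0\ge0}\ \sum_{x\in\Z_{\ge0}^r}\frac{\beta(n_0)\,q^{E_{w,s}(n)}}{(q)_x}=\frac1{(q)_\infty^{g(w)}}\sum_{i\in L_w}\alpha(i_0)\,q^{E_{w,s}(i)}
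\end{align}
holds for $s=0$. If $\alpha$ is balanced, it holds for all $0\le s\le r+1$.
\end{prop}
\begin{proof}
Call \eqref{step0} step $0$ and \eqref{step1} step $1$. Apply the steps $w_1,\dots,w_r,0$ in turn, and evaluate both members of the resulting pair at $0$. This is \eqref{master} for $s=0$.

For balanced $\alpha$ we define two modified steps. Both begin by passing to the pair $(q^{i/2}\alpha,q^{n/2}\beta)$ of Lemma \ref{lem-balanced}. The modified step $1$ then applies \eqref{step1}. The result $q^{i(i+2)/4}\alpha(i)$ is balanced. The modified step $0$ applies \eqref{step0}, which preserves antisymmetry under $i\mapsto-i-2$, and then multiplies the two members by $q^{-i/2}$ and $q^{-n/2}$. By Lemma \ref{lem-balanced} the result is again a balanced pair.

Modifying the $j$th step multiplies the summands on both sides by $q^{t_j/2}$. So we obtain \eqref{master} by modifying the first $s$ steps.
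\end{proof}

\subsection{Extension of Examples 3, 6, 8 and 11}

\begin{theorem}\label{thm-main}
For every word $w$ of length $r\geq1$ and $1\le s\le r+1$ we have
\begin{align}\label{main}
f_{A_w,B_{w,s},0}(q)=\frac1{(q)_\infty^{g(w)}}\sum_{\substack{i\in L_w\\ i_0\text{ even}}}(-1)^{i_0/2}q^{i_0(i_0-2)/8+E_{w,s}(i)}.
\end{align}
In particular $(A_w,B_{w,s})$ is modular, with $C=-\mu-g(w)/24$, where $\mu$ is the minimum on $L_w\otimes\mathbb{R}$ of the exponent on the right.
\end{theorem}
\begin{proof}
Let $\alpha(i)=(-1)^{i/2}q^{i(i-2)/8}$ for even $i$, and $\alpha(i)=0$ for odd $i$. This sequence is balanced. The $q$-binomial theorem gives $\sum_i\alpha(i)\qb{2m}{i}=(1;q)_m(q)_m$, so $\beta(0)=1$ and $\beta(n)=0$ for $n>0$. We call this the \emph{unit pair}. Now apply Proposition \ref{prop-master} and Lemma \ref{lem-theta}.
\end{proof}

For instance, $w=101$ and $s=1$ give
$$\sum_{a,b,c\ge0}\frac{q^{a^2-ab+\frac34b^2+bc+c^2}}{(q)_a(q)_b(q)_c}=\frac1{(q)_\infty^2}\sum_{j,k\in\Z}(-1)^jq^{\frac52j^2-jk+\frac34k^2+\frac12j}.$$

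\begin{rem}
The word $1\cdots1$ gives the Andrews--Gordon identities \cite{Andrews74}, and $0\cdots0$ gives sums of the kind studied in \cite{CF}. In rank three, the matrices for $111$, $011$ and $110$ are in Zagier's list \cite{Wang3}, and the one for $000$ is in \cite{CW}. The one for $001$ was found recently by Shi and Wang \cite{SW}. The words $010$, $100$ and $101$ have moduli $11$, $11$ and $13$. Two modular matrices of rank three whose Nahm solutions have degrees five and six are reported in \cite{HB3}, and they may well be among these or their inverses.
\end{rem}

\begin{rem}
Cut $\{1,\dots,r\}$ into blocks by starting a new block at each $j\geq 2$ with $w_j=0$. For $i<j$, the $(i,j)$ entry of $A_w$ is positive if $i$ and $j$ lie in one block, negative if $j$ starts the block following that of $i$, and zero otherwise. So $A_w$ is not a direct sum, and its class under permutation of the indices determines the sequence of block sizes up to reversal. There are therefore at least $2^{r-2}$ inequivalent matrices $A_w$ of rank $r$.
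\end{rem}

\subsection{Extension of Example 1}
We first explain how to compute duals. Let $\bar w$ be $w$ with $0$ and $1$ interchanged. Let $n,t$ be built from $(w,n_0,x)$ and $\bar n,\bar t$ from $(\bar w,\bar n_0,y)$ by \eqref{n-defn} and \eqref{t-defn}. For either value of $w_j$ one checks that $t_j\bar t_j-2x_jy_j=n_{j-1}\bar n_{j-1}-n_j\bar n_j$. Hence
\begin{align}\label{pairing}
\sum_{j=1}^{r+1}t_j\bar t_j=n_0\bar n_0+2x^\T y.
\end{align}
Next, for any $(A,B)$, suppose that $\xi=\xi(x)$ and $\bar\xi=\bar\xi(y)$ are linear coordinates in which $x^\T Ax=\frac12\xi^\T G\xi$, $x^\T B=\frac12\xi^\T b$ and $x^\T y=\frac12\xi^\T\bar\xi$. Then the exponent of the dual sum is
\begin{align}\label{dual-exp}
\tfrac12y^\T A^{-1}y+y^\T A^{-1}B=\tfrac14\bar\xi^\T G^{-1}\bar\xi+\tfrac12\bar\xi^\T G^{-1}b.
\end{align}

\begin{theorem}\label{thm-family}
Let $w$ be a word of length $r\ge0$, and let $\lambda,\nu\in\Q$ with $\lambda>0$. With $n_0=a+a'$ in \eqref{n-defn}, we have
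\begin{align}\label{family}
\sum_{a,a'\ge0}\ \sum_{x\in\Z_{\ge0}^r}\frac{q^{\lambda(a-a')^2+\nu(a-a')+E_{w,0}(n)}}{(q)_a(q)_{a'}(q)_x}=\frac1{(q)_\infty^{g(w)}}\sum_{i\in L_w}q^{\lambda i_0^2+\nu i_0+E_{w,0}(i)}.
\end{align}
In particular this Nahm sum of rank $r+2$ is modular up to a rational power of $q$. Its dual is the sum attached to $(\bar w,\frac1{16\lambda},\frac\nu{4\lambda})$.
\end{theorem}
\begin{proof}
Take $\alpha(i)=q^{\lambda i^2+\nu i}$ in Proposition \ref{prop-master} and use Lemma \ref{lem-theta}. In the coordinates $\xi=(a-a',t_1,\dots,t_{r+1})$ we have $G=\operatorname{diag}(4\lambda,1,\dots,1)$, which is positive definite, and $b=(2\nu,0,\dots,0)$. By \eqref{pairing}, $\bar\xi$ is the same system of coordinates for $\bar w$. So \eqref{dual-exp} gives the dual.
\end{proof}

\begin{rem}
For $r=1$ these are the two pencils of matrices called $T_\rho^{\pm1}$ in \cite{HB3}. For $w=1\cdots1$ and $\lambda=1/4$ they are sums of type $D$, evaluated by Warnaar \cite{Warnaar}.
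\end{rem}

\subsection{Extension of Examples 2, 7, 9 and 10}
Fix $k\ge1$ and put $M=k+2$. Let $\cC$ be the Cartan matrix of type $A_{k-1}$, so that $\cC e_j=2e_j-e_{j-1}-e_{j+1}$ with the convention $e_0=e_k=0$. We have $e_l^\T\cC^{-1}e_l=l(k-l)/k$. For $0\le l\le k$ define
\begin{align}\label{c-defn}
F_l:=\sum_{m\in\Z_{\ge0}^{k-1}}\frac{q^{m^\T\cC^{-1}(m-e_l)}}{(q)_m},\qquad c(l+1):=q^{\frac{(l+1)^2}{4M}-\frac{l^2}{4k}-\frac1{12}}F_l.
\end{align}
For $k=1$ this means $c(1)=c(2)=1$. By a theorem of Lepowsky and Primc \cite{LP} (see also \cite{SchW}), $c(l+1)/\eta(\tau)$ is a sum of level $k$ string functions of $A_1^{(1)}$. These are modular of weight $-1/2$ by Kac and Peterson \cite{KP}. Hence each $c(l+1)$ is a modular function.

We extend $c$ to $\Z$ by $c(0)=0$ and $c(a+M)=-c(a)$. Reversing the coordinates gives $F_l=F_{k-l}$, so $c(M-a)=c(a)$ and $c$ is odd.

\begin{theorem}\label{thm-dual}
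The dual of $(A_w,B_{w,s})$ is modular for every $w$ and $1\leq s\leq r+1$. If $w=0\cdots0$, its Nahm sum is $F_s$ with $k=r+1$. Otherwise let $k$ be the position of the first $1$ in $w$, and let $w'=\bar w_{k+1}\cdots\bar w_r$. Put $(l,s')=(s,0)$ if $s<k$, and $(l,s')=(0,s-k)$ if $s\ge k$. Then
\begin{align}\label{dual}
f_{A_w^{-1},A_w^{-1}B_{w,s},0}(q)=\frac{q^{\frac{l^2}{4k}+\frac1{12}}}{(q)_\infty^{g(w')}}\sum_{i\in L_{w'}}c(i_0+l+1)\,q^{\frac{i_0^2}4-\frac{(i_0+l+1)^2}{4M}+E_{w',s'}(i)}.
\end{align}
\end{theorem}

We need a pair to start from, and we obtain it from a recurrence. Recurrences were used for the same purpose in rank three in \cite{SW}. Put $\gamma(a):=q^{1/12-a^2/(4M)}c(a)$, and for $v\in\Z^{k-1}$ put
$$S(v):=\sum_{m\in\Z_{\ge0}^{k-1}}\frac{q^{(m-v/2)^\T\cC^{-1}(m-v/2)}}{(q)_m}.$$
Since $\gamma$ is odd, the sequence $q^{i^2/4}\gamma(i+1)$ is balanced.

\begin{lemma}\label{lem-seed}
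For $0\le l\le k-1$ and $n\ge0$ we have
\begin{align}\label{seed}
S(ne_{k-1}+e_l)=\sum_{i\in\Z}q^{(i^2+l)/4}\gamma(i+l+1)\qb ni.
\end{align}
\end{lemma}
\begin{proof}
Denote the left side by $S_l(n)$, and set $S_{-1}(n):=0$ and $S_k(n):=q^{n/2}S_0(n)$. We claim that for $0\le l\le k-1$,
\begin{align}\label{S-rec}
S_l(n+1)-(1-q^n)S_l(n-1)=q^{n/2}\big(S_{l+1}(n)+q^{1/2}S_{l-1}(n)\big).
\end{align}
For $k=1$ this is clear, as $S_0=1$. Let $k\ge2$. Inserting $1=q^{m_j}+(1-q^{m_j})$ into $S(v)$ gives
\begin{align}\label{S-contig}
S(v)=q^{(v_j-1)/2}S(v-\cC e_j)+S(v-2e_j).
\end{align}
Fix $v$, and put $U_j=S(v-e_j+e_{j+1})$ and $W_j=S(v-e_j+e_{j-1})$. Then
\begin{align}
S(v+e_1)&=q^{v_1/2}U_1+W_1,\label{Sa}\\
U_j+q^{v_j/2}W_j&=q^{v_{j+1}/2}U_{j+1}+W_{j+1}\qquad(1\le j\le k-2),\label{Sb}\\
S(v+e_{k-1})&=U_{k-1}+q^{v_{k-1}/2}W_{k-1}.\label{Sc}
\end{align}
The first and last are cases of \eqref{S-contig}. For \eqref{Sb}, apply \eqref{S-contig} to $U_j$ at the index $j+1$ and to $W_{j+1}$ at the index $j$, and subtract.

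Take $v=ne_{k-1}+e_l$, so that $U_{k-1}=S_l(n-1)$. If $l=k-1$, then \eqref{S-rec} is \eqref{Sc}, because $q^nS_{k-1}(n-1)=q^{n/2}S_k(n)$. If $l<k-1$, then by \eqref{Sc} the left side of \eqref{S-rec} is
$$q^{n/2}\big(q^{v_{k-1}/2}U_{k-1}+W_{k-1}\big).$$
We have $v_j=0$ for $l<j<k-1$. So for $l\ge1$, repeated use of \eqref{Sb} turns the bracket into $U_l+q^{1/2}W_l=S_{l+1}(n)+q^{1/2}S_{l-1}(n)$. For $l=0$, \eqref{Sb} and \eqref{Sa} turn it into $S_1(n)$. This proves \eqref{S-rec}.

Now let $\tilde S_l(n)$ be the right side of \eqref{seed}, for $-1\le l\le k$. It satisfies \eqref{S-rec} by \eqref{rec2}. We have $\tilde S_{-1}=0$ because $\gamma$ is odd. From $\gamma(a+M)=-q^{-a/2-M/4}\gamma(a)$ and Lemma \ref{lem-balanced} we get
$$\tilde S_k(n)=-\sum_iq^{i^2/4-i/2}\gamma(i-1)\qb ni=\sum_iq^{i^2/4+i/2}\gamma(i+1)\qb ni=q^{n/2}\tilde S_0(n).$$
Finally $\tilde S_l(0)=q^{l(k-l)/(4k)}F_l=S_l(0)$ for $0\leq l\leq k-1$. The lemma follows by induction on $n$.
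\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
For $w=0\cdots0$ we have $A_w=\cC/2$ and $B_{w,s}=-e_s/2$, which gives the first assertion.

Otherwise write $x'=(x_1,\dots,x_{k-1})$ and $y'=(y_1,\dots,y_{k-1})$. Then $t_1^2+\cdots+t_k^2=x'^\T\cC x'$. The sum $t_1+\cdots+t_s$ equals $-x_s$ for $s<k$, and it vanishes for $s=k$. We use the coordinates $\xi=(x',t_{k+1},\dots,t_{r+1})$. In them $G=\operatorname{diag}(\cC,1,\dots,1)$, and $b$ consists of $-e_l$ followed by $s'$ ones and then zeros.

Apply \eqref{pairing} to the word $w_{k+1}\cdots w_r$, with initial values $n_k=e_{k-1}^\T x'+2x_k$ and $\bar n_0=y_k$. It shows that $\bar\xi=(2u,\bar t)$ with $u=y'-y_ke_{k-1}/2$. By \eqref{dual-exp}, the exponent of the dual sum is
$$u^\T\cC^{-1}(u-e_l)+E_{w',s'}(\bar n).$$
After summing over $y'$, the dual sum is therefore the left side of \eqref{master} for $(w',s')$, with
$$\beta(n)=q^{-l(k-l)/(4k)}\frac{S(ne_{k-1}+e_l)}{(q)_n}.$$
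By Lemma \ref{lem-seed}, $\beta$ forms a pair with $\alpha(i)=q^{l^2/(4k)+i^2/4}\gamma(i+l+1)$. If $s'>0$, then $l=0$ and $\alpha$ is balanced. So Proposition \ref{prop-master} gives \eqref{dual}.

To see the modularity, split the sum in \eqref{dual} according to $i_0$ modulo $2M$. Each part is a modular function $c(a)$ times a series as in Lemma \ref{lem-theta}. The polynomial $P$ is the same in all parts, so one power of $q$ normalizes them all.
\end{proof}

\begin{rem}
For $k=2$, Euler's identity gives $F_0=(-q^{1/2};q)_\infty$ and $F_1=2(-q;q)_\infty$. So $w=01$ and $s=2$ give
\begin{align*}
\sum_{a,b\ge0}\frac{q^{\frac12a^2-\frac12ab+\frac38b^2}}{(q)_a(q)_b}&=\frac{(-q^{1/2};q)_\infty}{(q)_\infty}\sum_{j\in\Z}(-1)^{\lfloor j/2\rfloor}q^{(7j^2-j)/4}\\
&\quad+2q^{3/8}\frac{(-q;q)_\infty}{(q)_\infty}\sum_{j\in\Z}(-1)^jq^{7j^2+3j}.
\end{align*}
By the Jacobi triple product, this is the second identity for Example 9 in \cite{Wang2}.
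\end{rem}

\section{Completeness of the vectors for prime modulus}\label{sec-complete}

\begin{theorem}\label{thm-complete}
Let $w\ne0\cdots0$ be a word of length $r$ whose modulus $N=N(w)$ is prime, and let $B\in\Q^r$. Assume at least one of the following.
\begin{enumerate}
\item[(a)] The denominators of $B$ are prime to $N$.
\item[(b)] $N$ does not divide the class number of $\Q(\cos\frac{\pi}N)$.
\item[(c)] $N$ divides none of the numerators of the Bernoulli numbers $\mathsf B_2,\mathsf B_4,\dots,\mathsf B_{2r}$.
\end{enumerate}
Then the following are equivalent: $(A_w,B)$ is modular; its dual is modular; $B=B_{w,s}$ for some $1\le s\le r+1$.
\end{theorem}

Condition (b) is Vandiver's conjecture for $N$, which is known for $N<2^{31}$ \cite{HHO}. The idea of the proof is that $\Psi_B$ is an $N$-adically integral combination of $(N-1)/2$ powers of $q$, and that no quotient of two of these powers is integral. So a modular sum can involve only one of them. Integrality of such asymptotic series at unramified primes is a theme of \cite{GSWZ}. We work at the ramified prime and do not use those results.

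Throughout this section $A=A_w$, $B_*=B_{w,r+1}$ and $D=(N-1)/2$. We put $X_0=2\cos(\pi/N)$ and $F=\Q(X_0)$. For $a\geq1$ let $[a]\in\Z[X]$ be the monic polynomial of degree $a-1$ with $[a](2\cos\theta)=\sin a\theta/\sin\theta$, and let $[a]_0$ be its value at $X_0$.

We recall some standard facts \cite[Chapters 1, 2 and 8]{Washington}. The minimal polynomial $\Pi$ of $X_0$ has degree $D$, is Eisenstein at $N$ in the variable $X+2$, and satisfies $\Pi(2\cos\theta)=\cos(N\theta/2)/\cos(\theta/2)$. For $0<a<N$ the numbers $[a]_0=[N-a]_0$ are positive units. The units $[2]_0,\dots,[D]_0$ are multiplicatively independent, and together with $-1$ they generate a subgroup of the unit group whose index is the class number of $F$.

\subsection{The Nahm equations}
Define coprime pairs backwards from $(u_r,v_r)=(1,1)$ by
$$d_j:=u_j+v_j,\qquad(u_{j-1},v_{j-1}):=\begin{cases}(u_j,d_j)&\text{if }w_j=0,\\(d_j,v_j)&\text{if }w_j=1,\end{cases}$$
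and put $d_{r+1}=1$. By \eqref{p-defn}, $p_j'u_j+p_jv_j$ does not depend on $j$. Hence $N=2u_0+v_0$ and $N>d_0>d_1>\cdots>d_{r+1}$.

\begin{lemma}\label{lem-distinct}
The numbers $d_1,\dots,d_{r+1}$ are distinct up to sign modulo $N$. In particular $r+1\le D$, and $[d_1]_0,\dots,[d_r]_0$ are distinct members of the list $[2]_0,\dots,[D]_0$.
\end{lemma}
\begin{proof}
We must exclude $d_j+d_s=N$. Let $k$ be the position of the first $1$, and put $u=d_k$ and $v=v_k$, so that $0<v<u$. Then $d_j=v+(k-j)u$ for $j<k$, and $N=v+(k+1)u$. If $j,s\ge k$, then $d_j+d_s\le2u<N$. If $1\le j<k$, then $N-d_j=(j+1)u$. But every $d_s$ is at most $u$ or is congruent to $v$ modulo $u$.
\end{proof}

Write $n_j=\ell_j^\T x$ in \eqref{n-defn}, with $n_0=0$. For variables $Z_1,\dots,Z_r$ put $Y_j=Z^{\ell_j/2}$, so that $Y_0=1$. We regard $Y_1,\dots,Y_r$ as the basic variables and define the Laurent monomials
$$T_j=Y_{j-1}Y_j^{w_j-1},\qquad T_{r+1}=P_r=Y_r,\qquad P_{j-1}=T_jP_j^{w_j},\qquad X=Y_r^{-1}.$$
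By \eqref{A-defn}, $Z^{B_{w,s}}=T_1\cdots T_s$ and $Z^{Ae_j}=\prod_iT_i^{\partial t_i/\partial x_j}$. Thus
$$(Z_j,Z^{Ae_j})=\begin{cases}(Y_j^2,\ P_j/P_{j-1})&\text{if }w_j=0,\\(Y_j/Y_{j-1},\ P_j^2)&\text{if }w_j=1.\end{cases}$$
So the equation $1-Z_j=Z^{Ae_j}$ amounts to
$$(Y_{j-1},P_{j-1})=\begin{cases}(Y_jP_j,\ P_j)/(1-Y_j^2)&\text{if }w_j=0,\\(Y_j,\ Y_jP_j)/(1-P_j^2)&\text{if }w_j=1.\end{cases}$$
We have $[u+v]^2-[u]^2=[v][2u+v]$. Therefore, in any ring in which $[1],\dots,[N-1]$ are units, descending induction shows that the Nahm equations are equivalent to
\begin{align}\label{solution}
Y_j=\frac{[u_j]}{[d_j]},\qquad P_j=\frac{[v_j]}{[d_j]}\qquad(0\le j\le r).
\end{align}
The formulas for the $Y_j$ give $T_j=[d_j]/[d_{j-1}]$, and hence imply those for the $P_j$. Since $v_0$ is odd, the condition $Y_0=1$ reads
\begin{align}\label{closing}
0=[u_0+v_0]-[u_0]=\Pi(X)\,\Pi_1(X),\qquad\Pi_1(2\cos\theta)=\frac{\sin(v_0\theta/2)}{\sin(\theta/2)},
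\end{align}
where $\Pi_1\in\Z[X]$ and $\Pi_1(-2)=\pm1$. In particular the positive solution $z$ is given by $Y_j=y_j:=[u_j]_0/[d_j]_0$, and
\begin{align}\label{z-power}
z^{B_{w,s}-B_*}=[d_s]_0.
\end{align}

\subsection{The asymptotic series over the $N$-adic integers}
Put $R=\Z_N[[q-1]]\subset\Q_N[[\eps]]$, where $\Z_N$ denotes the $N$-adic integers. For $a\in\Q$ we have $q^a\in R$ if and only if $a\in\Z_N$. Let $K=\Q_N(X_0)$. Then $[1]_0,\dots,[D]_0$ is a basis both of $F$ over $\Q$ and of $K$ over $\Q_N$.

\begin{lemma}\label{lem-basis}
There is $h\in\Q$ such that, with $h_d=h+p_rd^2/(4N)$, the series $\Psi_{B_*-m\ell_r/2}$ for $0\le m<D$ lie in
$$\mathcal M:=\sum_{d=1}^DR\,q^{h_d}[d]_0\,z^{B_*}.$$
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be the balanced pair obtained from the unit pair by the modified steps $w_1,\dots,w_r$. Put
$$\chi_d:=\frac1{(q)_\infty}\sum_{j\in\Z}q^{(j+1-d)^2/4+j/2}\alpha(j),$$
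which is odd in $d$. By Lemma \ref{lem-balanced} and \eqref{step0},
\begin{align}\label{triangular}
q^{m^2/4}f_{A,B_*-m\ell_r/2,0}=\sum_{n\geq 0}q^{(n-m)^2/4+n/2}\beta(n)=\sum_{d=1}^{m+1}\big(\qb m{d-1}-\qb m{d+1}\big)\chi_d.
\end{align}
Written out, $\chi_d$ is $(q)_\infty^{-g(w)}$ times a signed theta series over $i\in L_w$ with $i_0$ even. In the variables $\iota_j=i_j+1$ its exponent is, up to a constant independent of $d$,
$$\frac{\iota_0^2}8+\frac14\sum_{j=1}^r\big(\iota_{j-1}-(1-w_j)\iota_j\big)^2+\frac{(\iota_r-d)^2}4.$$
We minimize from left to right. By \eqref{p-defn}, the terms up to index $j$ have minimum $p_j\iota_j^2/(4p_j')$ for fixed $\iota_j$. So the total minimum is $p_rd^2/(4N)$. By Lemma \ref{lem-theta}, $q^{-h_d}\chi_d$ is modular for a suitable $h$.

The system \eqref{triangular} is unitriangular. Hence $\chi_d$ is asymptotic to $\kappa e^{V/\eps}$ times a power series in $\eps$. We have $z^{B_*-m\ell_r/2}=z^{B_*}X_0^m$, and
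$$X^m=\sum_{d\geq1}\big(\qb m{d-1}-\qb m{d+1}\big)\big|_{q=1}\,[d].$$
So this power series has constant term $z^{B_*}[d]_0$, which is nonzero for $1\le d\le D$. By \eqref{cusp} the series equals $z^{B_*}[d]_0q^{h_d}$. The lemma now follows from \eqref{triangular}.
\end{proof}

\begin{prop}\label{prop-unit}
If the denominators of $B$ are prime to $N$ and $\Phi_B=q^{-C}$ with $C\in\Q$, then $z^{B-B_*}=[d]_0$ for some $1\le d\le D$.
\end{prop}
\begin{proof}
We have $X_0\equiv-2$ modulo the prime of $K$, and $[a](-2)=\pm a$. Hence $y_j$ is congruent to the rational number $a_j:=[u_j](-2)/[d_j](-2)$, which is a unit of $\Z_N$. Let
$$\cA:=R[[Y_1-a_1,\dots,Y_r-a_r]].$$
This complete local ring contains all Laurent monomials in the $Y_j$. Its maximal ideal contains $X+2$, so $[1],\dots,[N-1]$ and $\Pi_1(X)$ are units. Since $N$ is odd, $\cA$ carries the continuous $R$-linear derivations $\partial_i$ and automorphisms $\sigma_i$ given on monomials by $\partial_iZ^b=b_iZ^b$ and $\sigma_iZ^b=q^{b_i}Z^b$. With $\phi_m$ as in \eqref{asymp}, define
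$$\Lambda:\cA\to K[[\eps]],\qquad\Lambda(G):=\sum_{m\ge0}\eps^m\,\big(\phi_m(\partial_1,\dots,\partial_r)G\big)\big|_{Y=y}.$$
This map is $R$-linear, and each coefficient of $\Lambda(G)$ depends continuously on $G$. For a Laurent monomial $Z^b$ in the $Y_j$ we have $\Lambda(Z^b)=\Psi_b$. So \eqref{contig} gives
\begin{align}\label{kernel}
\Lambda\big((1-Z_j)G-q^{A_{jj}/2}Z^{Ae_j}\sigma_jG\big)=0
\end{align}
for monomials, and by continuity for all $G\in\cA$. Modulo $q-1$, the argument of $\Lambda$ in \eqref{kernel} is $(1-Z_j-Z^{Ae_j})G$.

Consider the quotient of $\cA$ by $q-1$ and the elements $1-Z_j-Z^{Ae_j}$. By \eqref{solution} and \eqref{closing}, it is a quotient of $\Z_N[[X+2]]/(\Pi)$. As $Z^{B_*}$ is a unit, it is spanned over $\Z_N$ by the $Z^{B_*}X^m=Z^{B_*-m\ell_r/2}$ with $0\le m<D$. Hence \eqref{kernel} and Lemma \ref{lem-basis} give
$$\Lambda(\cA)\subset\mathcal M+(q-1)\Lambda(\cA).$$
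Iterating, and using that $R$ is $(q-1)$-adically complete, we obtain $\Lambda(\cA)\subset\mathcal M$.

Now write $B-B_*=\sum_jb_j\ell_j/2$. The $\ell_j$ form a triangular matrix with diagonal entries $1$ or $2$, so $b_j\in\Q\cap\Z_N$. The binomial series therefore define elements
$$G=Z^{B_*}\prod_j(Y_j/a_j)^{b_j}\in\cA,\qquad\rho=\prod_j(y_j/a_j)^{b_j}\in K^\times.$$
We have $\partial_iG=B_iG$, so $z^{B_*}\rho\,q^{-C}=\Lambda(G)\in\mathcal M$. Write $\rho=\sum_d\rho_d[d]_0$ with $\rho_d\in\Q_N$. Then $\rho_dq^{-C-h_d}\in R$ for each $d$.

If $a\notin\Z_N$, the coefficients $\binom am$ of $q^a$ are $N$-adically unbounded. So $\rho_d\ne0$ forces $C+h_d\in\Z_N$. Since $0<p_r<N$, we have $h_d-h_{d'}\notin\Z_N$ for $1\le d<d'\le D$. Hence $\rho=\rho_d[d]_0$ for a single $d$.

Let $e$ be a common denominator of the $b_j$. Taking $e$th powers shows that $(z^{B-B_*}/[d]_0)^e$ lies in $F\cap\Q_N=\Q$. It is a positive unit, so it equals $1$.
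\end{proof}

\subsection{Proof of Theorem \ref{thm-complete}}
Theorems \ref{thm-main} and \ref{thm-dual} show that the vectors $B_{w,s}$ have both modularity properties. One of them is the zero vector, so Lemma \ref{lem-necessary} applies. Suppose that $(A,B)$ or its dual is modular. Write $B=\sum_{s=1}^{r+1}\omega_sB_{w,s}$ with $\omega_s\in\Q$ and $\sum_s\omega_s=1$. By \eqref{z-power} and Lemma \ref{lem-necessary}, $\Phi_B$ is a rational power of $q$ and
\begin{align}\label{abelian}
z^{B-B_*}=\prod_{s=1}^r[d_s]_0^{\omega_s}\in\Q^{\mathrm{ab}}.
\end{align}

Assume (a). By Proposition \ref{prop-unit} the product in \eqref{abelian} is some $[d]_0$. By Lemma \ref{lem-distinct} and multiplicative independence, $(\omega_1,\dots,\omega_r)$ is zero or a unit vector. So $B$ is one of the $B_{w,s}$.

It remains to show that if (a) fails, then (b) and (c) fail too. In that case some $\omega_s$ with $s\le r$ is not in $\Z_N$. A suitable integral power of \eqref{abelian} is then a positive number $\delta\in\Q^{\mathrm{ab}}$ with
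$$\delta^N=\prod_{s=1}^r[d_s]_0^{m_s},$$
where the integers $m_s$ are not all divisible by $N$. The field $F(\delta)$ is real and abelian, so all conjugates of $\delta$ over $F$ are real. As $N$ is odd, they all equal $\delta$. Thus $\delta$ is a unit of $F$ of order $N$ modulo the subgroup generated by $-1,[2]_0,\dots,[D]_0$. So (b) fails.

For (c) we use Kummer's logarithmic derivatives. Let $\zeta$ be a primitive $N$th root of unity with $X_0=-\zeta-\zeta^{-1}$. Sending $\zeta$ to $e^{t/2}$ defines a ring homomorphism $\Z[\zeta]\to\mathbb F_N[t]/(t^{N-1})$. It maps $\delta^N$ to a constant, and it maps $[a]_0$ to
$$\pm\frac{\sinh(at/2)}{\sinh(t/2)}=\pm a\exp\Big(\sum_{j=1}^{D-1}\frac{\mathsf B_{2j}(a^{2j}-1)}{2j\,(2j)!}t^{2j}\Big).$$
Hence $\mathsf B_{2j}\sum_sm_s(d_s^{2j}-1)\equiv0\pmod N$ for $1\le j\le D-1$, and in particular for $j\le r$. Put $m_{r+1}=-m_1-\cdots-m_r$. If (c) held, we would get
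$$\sum_{s=1}^{r+1}m_sd_s^{2j}\equiv0\pmod N\qquad(0\le j\le r).$$
This Vandermonde system is nonsingular by Lemma \ref{lem-distinct}. So $N$ would divide every $m_s$, a contradiction. \qed

\begin{corollary}\label{cor-almost}
Among the words whose modulus is a prime at most $H$, all but a proportion $O(1/\log H)$ have the following property: $(A_w,B)$, or its dual, is modular only for the $r+1$ vectors $B=B_{w,s}$.
\end{corollary}
\begin{proof}
Read backwards, \eqref{p-defn} is the subtractive Euclidean algorithm. So $w\mapsto\{p_r,p_r'\}$ is a bijection from words to unordered coprime pairs with sum at least $3$. A prime $N\geq5$ is therefore the modulus of $(N-1)/2$ words, and the total number of words considered has order $H^2/\log H$.

Yao and Knuth \cite{YK} showed that the algorithm applied to $(p,N)$ takes $O(\log^2N)$ steps on average over $1\le p\le N$. Hence the words with $r>\log^3H$ form a proportion $O(1/\log H)$. The numerator of $\mathsf B_{2j}$ has logarithm $O(j\log2j)$. So only $O(\log^7H)$ primes divide such a numerator with $j\le\log^3H$, and they account for $O(H\log^7H)$ words. At most $H$ words have the form $0\cdots0$. Theorem \ref{thm-complete} applies to all the others, by (c).
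\end{proof}

We close by stating what is left open. The tree does not contain Examples 4 and 5 or the two additional matrices of \cite{VZ}. We have not determined all modular vectors for $w=0\cdots0$, for composite modulus, or for a prime modulus at which (b) and (c) both fail. For composite modulus there can be more than $r+1$ of them: the word $10$ has modulus $8$, and Examples 2 and 3 each have five vectors, of which our construction gives three.

\end{document}
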